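\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}

\def\N{{\mathbb{N}}}
\def\Z{{\mathbb{Z}}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Undecidability and weak second order logic in free Lie algebras over commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $R$ be any non-zero commutative unital ring and $L$ a free Lie $R$-algebra of rank at least two. We prove that solvability of a single linear equation in $L$ is undecidable, and that so is the positive $\forall\exists$-theory of $L$ in the ring language without constants. We then show that first order logic has the full strength of weak second order logic in $L$ if and only if $R$ has no non-trivial idempotents. For such $R$, in particular for every integral domain, the arithmetic and the superstructure $HF(R)$ of hereditarily finite sets over $R$ are 0-interpretable in $L$. If, in addition, the rank is finite, then $L$ is bi-interpretable with $HF(R)$. This yields the classification of these algebras up to elementary equivalence and answers several questions of Kharlampovich and Myasnikov.
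\end{abstract}

\tableofcontents

\section{Introduction}

This paper determines how much can be said about a free Lie algebra in the first order language of rings. Let $R$ be a non-zero commutative associative unital ring and $L$ a free Lie $R$-algebra of finite or infinite rank at least two. We construct a linear form with integer coefficients in two of the free generators whose image in $L$ has undecidable membership problem. It follows that the theory $Th(L)$ is undecidable for every $R$, and that positive $\forall\exists$-sentences without constants suffice for this (Theorem \ref{th:undec}). Call $R$ \emph{connected} if $0$ and $1$ are its only idempotents. We prove that $R$ is connected precisely when every weak second order formula is equivalent in $L$ to a first order one. In finite rank this is also equivalent to bi-interpretability of $L$ with $HF(R)$ (Theorem \ref{th:rich}). As a consequence, two free Lie algebras of finite rank over connected rings are elementarily equivalent exactly when their ranks agree and the rings have the same weak second order theory (Theorem \ref{th:class}).

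The problems go back to Baudisch \cite{Bau}, who asked about undecidability and the independence property of $Th(L)$ over integral domains, and to Bokut' and Kukin \cite{BK}. Kharlampovich and Myasnikov \cite{KM1} solved them for domains of characteristic zero by 0-interpreting the arithmetic in $L$. They asked what happens over finite fields, whether the weak second order theory of $R$ is interpretable in $L$, and whether the Diophantine problem in $L$ is decidable.

In \cite{KM2} the same authors interpreted $R[t]$ in $L$ by equations with constants, for $R$ a domain and $L$ of rank at least three, and deduced that finite systems of equations are undecidable there. They left open the case of rank two over a field, and asked whether a finite system is always equivalent to one equation (Questions 3 and 1 of the arXiv version). Free Lie rings had been treated by Roman'kov \cite{Rom}. For finitely generated $R$ and finite rank at least two, Garreta, Miasnikov and Ovchinnikov \cite{GMO} interpreted by equations a ring of integers of a global field, in the language of $R$-algebras with constants. This gives undecidability of systems over finite fields and, together with \cite{KP}, over all finitely generated $R$. It does not cover rank two over $\mathbb Q$, $\mathbb C$ or $\overline{\mathbb F}_p$. All these results on equations use non-linear systems and some form of Hilbert's tenth problem.

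The theorems below answer all the questions just listed. The undecidability theorem has no restriction on the ring or on the rank, and it rests only on the word problem for groups. As far as we know, undecidability of linear equations, definability of finite sets, bi-interpretability and the elementary classification are new in every rank, even over fields of characteristic zero. The model for the classification is the theorem on free associative algebras over fields in \cite{KM3}. Structures in which first order and weak second order logic agree were named \emph{rich} in \cite{KMS}.

The starting point of the proofs is an idea from \cite{KM2}: modulo $[L,a]$ one can move a polynomial in $\mathrm{ad}\,a$ from one factor of a bracket to the other. We apply it to several non-commuting operators at once, inside a free ideal of infinite rank. This interprets a free associative algebra together with its action on $L$, up to a small subalgebra. The action allows us to code arbitrary finite subsets of $L$ by the Chinese remainder theorem, in the manner of G\"odel's $\beta$-function. We do not know whether every recursively enumerable subset of a finitely generated free Lie ring is Diophantine. The question from \cite{KM2} whether $L$ is equationally Noetherian is not treated here.

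\section{Linear equations in free Lie algebras}

\subsection{Elimination of a generator}

Throughout, $R\neq 0$ is a commutative associative unital ring, $L=L_R(X)$ is the free Lie $R$-algebra with basis $X$, and $a,b$ are distinct elements of $X$. We regard $L$ as a structure in the language $\{+,[\ ,\ ],0\}$. The Lie subalgebra generated by a set $S$ is denoted by $\gen S$.

The free associative algebra $R\gen X$ acts on $L$ on the right by $u\cdot 1=u$ and
$$u\cdot (x_1x_2\cdots x_k)=[\ldots[[u,x_1],x_2],\ldots,x_k].$$
By the Jacobi identity, $u\cdot v=[u,v]$ whenever $v$ is a Lie polynomial. We use two classical facts, both valid over any $R$ \cite[Ch.~II, \S\S 2--3]{Bou}.

\begin{itemize}
\item[1)] The Hall commutators on $X$ form an $R$-basis of $L_R(X)$, and the natural map $L_R(X)\to R\gen X$ is injective.
\item[2)] (Lazard elimination.) As a module $L=Ra\oplus F$, where $F$ is the ideal generated by $X\smallsetminus\{a\}$. The elements $x\cdot a^i$, with $x\in X\smallsetminus\{a\}$ and $i\geq 0$, are distinct and form a free basis $Y$ of the Lie algebra $F$.
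\end{itemize}

Put $b_i=b\cdot a^i\in Y$, so that $[a,b_i]=-b_{i+1}$. We view $F$ inside $R\gen Y$, which acts on $L$ by the same rule as above. A word in $Y$ \emph{occurs} in $u\in R\gen Y$ if its coefficient in $u$ is non-zero. For $S\subseteq Y$ the retraction that kills $Y\smallsetminus S$ shows that $F\cap R\gen S=\gen S$. In particular, $\gen S\cap\gen{S'}=\gen{S\cap S'}$ for $S,S'\subseteq Y$.

Over fields, statements like the last assertion of the next lemma are due to Remeslennikov and St\"ohr \cite{RS}; see also \cite{AS}. The connection between such equations and cyclic words is also well known.

\begin{lemma}\label{le:rot}
Let $S$ be a finite subset of $\{b_0,b_1,\ldots\}$ and let $u_y\in L$, $y\in S$, satisfy $\sum_{y\in S}[u_y,y]=0$. Then every $u_y$ lies in $F$, and the set of words occurring in
$$W=\sum_{y\in S}u_yy\in R\gen Y$$
is closed under cyclic permutations. Moreover, $u_y\in\gen S$ for all $y\in S$.
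\end{lemma}

\begin{proof}
Let $\alpha_i a$ be the component of $u_{b_i}$ in $Ra$. The part of $\sum[u_y,y]$ of degree one in $Y$ is $-\sum\alpha_ib_{i+1}$. So all $\alpha_i$ vanish, and $u_y\in F$. The equation now reads
$$W=\sum_{y\in S}u_yy=\sum_{y\in S}yu_y .$$
Put $u_y=0$ for $y\in Y\smallsetminus S$. For any word $w$ and any $y\in Y$, the coefficients of $wy$ and of $yw$ in $W$ are both equal to the coefficient of $w$ in $u_y$. This gives the cyclic invariance. Every word occurring in $W$ ends with a letter of $S$, so by invariance all its letters are in $S$. Hence $u_y\in F\cap R\gen S=\gen S$.
\end{proof}

Taking $S=\{b_i\}$, and then exchanging the roles of $a$ and $b=b_0$, we obtain the following.

\begin{cor}\label{co:cent}
The centralizer of $b_i$ in $L$ is $Rb_i$, and the centralizer of $a$ is $Ra$.
\end{cor}

\subsection{Systems and single equations}

A subset of $L^n$ is \emph{Diophantine} if it is a projection of the solution set of a finite system of equations with constants $a,b$. An interpretation is an \emph{e-interpretation} if its domain and the preimages of equality and of the graphs of the operations are Diophantine. A \emph{linear equation} is an equation
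$$x_1\cdot p_1+\ldots+x_m\cdot p_m=g,\qquad p_i\in\Z\gen{a,b},\quad g\in L_\Z(a,b),$$
in unknowns $x_i\in L$. It is \emph{homogeneous} if $g=0$. After the terms with negative coefficients are moved to the other side, a linear equation is written in the ring language with constants $a,b$.

For $k\geq 1$ define $R$-linear maps $\iota_k\colon L\to F$ and $\pi_k\colon L^k\to F$ by
$$\iota_k(u)=[u+[u,a],b_k],\qquad \pi_k(u_0,\ldots,u_{k-1})=\sum_{i<k}[\iota_k(u_i),b_i].$$

\begin{lemma}\label{le:pair}
If $\iota_k(u)\in\gen{b_0,\ldots,b_{k-1}}$, then $u=0$. The map $\pi_k$ is injective.
\end{lemma}

\begin{proof}
Every word occurring in $\iota_k(u)$ contains $b_k$ or $b_{k+1}$. So the hypothesis gives $\iota_k(u)=0$, and by Corollary \ref{co:cent} we have $u+[u,a]=\alpha b_k$ with $\alpha\in R$. Let $u^{(n)}$ be the component of $u$ of degree $n$ in $X$. Comparing components in increasing order of degree, we get $u^{(n)}=0$ for $n\leq k$ and $u^{(k+1+j)}=(-1)^j\alpha b_{k+j}$ for all $j\geq0$. Only finitely many components are non-zero, so $\alpha=0$ and $u=0$.

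If $\pi_k(u_0,\ldots,u_{k-1})=0$, then every $\iota_k(u_i)$ lies in $\gen{b_0,\ldots,b_{k-1}}$ by Lemma \ref{le:rot}. Hence every $u_i$ is zero.
\end{proof}

\begin{cor}\label{co:single}
A finite system $E_0=0,\ldots,E_{k-1}=0$ of equations over $L$ has the same solutions as the single equation $\pi_k(E_0,\ldots,E_{k-1})=0$. If the system is linear, so is this equation.
\end{cor}

\section{Rings of operators}

\subsection{The ring of scalars}

For integral domains the following result is in \cite{KM1}. We adapt the computation of the ring of scalars given there.

\begin{prop}\label{pr:scalars}
There are formulas without parameters, independent of $R$ and $X$, which interpret in $L$ the ring $R$ together with its action on $L$.
\end{prop}

\begin{proof}
Let $\phi\colon L\to L$ be an additive map such that
\begin{equation}\label{eq:centroid}
\phi[u,v]=[\phi u,v]=[u,\phi v]\quad\text{for all }u,v\in L.
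\end{equation}
Then $[\phi a,a]=[\phi b,b]=0$, so $\phi a=\alpha a$ and $\phi b=\beta b$ by Corollary \ref{co:cent}. From $[\phi a,b]=[a,\phi b]$ we get $\alpha=\beta$. By (\ref{eq:centroid}) the element $\phi u-\alpha u$ commutes with $a$ and $b$, so it is zero. Thus $\phi$ is multiplication by $\alpha$.

Call $(x,y,x',y')\in L^4$ a \emph{scalar quadruple} if the relation
$$[v,x]=[u,x']\ \wedge\ [v,y]=[u,y']$$
is the graph of an additive map $u\mapsto v$ on $L$ satisfying (\ref{eq:centroid}). This is a first order condition. Each such map is multiplication by a unique $\alpha\in R$, and every $\alpha$ arises, namely from $(a,b,\alpha a,\alpha b)$. Equality, sum and composition of these maps are first order relations on quadruples. This is the required interpretation.
\end{proof}

\subsection{Free associative algebras of operators}\label{se:ass}

Fix $r\geq2$ and put
$$T=\{b_0,\ldots,b_{r-1}\},\quad H=\gen T,\quad U=R\gen T,\quad J=\sum_{h\in T}[L,h].$$
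Denote the letters $b_r,b_{r+1},b_{r+2},b_{r+3}$ by $c_1,c_2,d_1,d_2$. Let $p\mapsto p^*$ be the $R$-linear anti-automorphism of $U$ with $h^*=-h$ for $h\in T$. Note that $H\cdot U\subseteq H$. We need the following properties.

\begin{itemize}
\item[a)] $[L,H]\subseteq J$.

Indeed, $[u,v]=u\cdot v$, and $v\in H$ is a linear combination of non-empty words in $T$.

\item[b)] $[u\cdot p,v]\equiv[u,v\cdot p^*]\pmod J$ for all $u,v\in L$ and $p\in U$.

For $p=h\in T$ this is the identity $[[u,h],v]+[u,[v,h]]=[[u,v],h]$. The general case follows by induction on the length of a word and by linearity.

\item[c)] $u\in H$ if and only if $[u,d_1]\in J$ and $[u,d_2]\in J$.

One direction is a). For the other, Lemma \ref{le:rot} gives $u\in\gen{T,d_1}\cap\gen{T,d_2}=H$.

\item[d)] Let $c\in Y\smallsetminus T$. Then $p\mapsto c\cdot p$ is a bijection from $U$ onto the component of $\gen{T,c}$ of degree one in $c$.

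A Lie monomial with exactly one $c$ is either $c$ or $\pm[u,v]=\pm u\cdot v$, where $u$ is a shorter such monomial and $v\in H$. This gives surjectivity by induction. The terms of $c\cdot p\in R\gen Y$ that begin with $c$ add up to $cp$, which gives injectivity.

\item[e)] For $\rho\in U$, the two-sided ideal of $U$ generated by $\rho$ is contained in $U\rho+\sum_{h\in T}[U,h]$.

The identity $[f,gh]=[fg,h]+[hf,g]$ shows by induction that all commutators of elements of $U$ lie in $\sum_{h\in T}[U,h]$. Now use $p\rho q=qp\rho+[p\rho,q]$.
\end{itemize}

Let $\Sigma(x_1,x_2,y_1,y_2)$ be the conjunction of the four conditions
$$[x_i,d_j]\equiv[c_i,y_j]\pmod J,\qquad i,j\in\{1,2\}.$$
Each of them is a homogeneous linear equation with $r$ additional existentially quantified unknowns.

\begin{lemma}\label{le:sigma}
$\Sigma(x_1,x_2,y_1,y_2)$ holds in $L$ if and only if there is $p\in U$ such that
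$$x_i\equiv c_i\cdot p,\qquad y_j\equiv d_j\cdot p^*\pmod H\qquad (i,j=1,2).$$
\end{lemma}

\begin{proof}
Such tuples satisfy $\Sigma$ by a) and b). Conversely, assume $\Sigma$. For each pair $i,j$ there are $z_h\in L$ with
$$[x_i,d_j]+[y_j,c_i]+\sum_{h\in T}[z_h,h]=0.$$
By Lemma \ref{le:rot} both $x_i$ and $y_j$ lie in $\gen{T,c_i,d_j}$. Since this holds for all $i,j$, we have $x_i\in\gen{T,c_i}$ and $y_j\in\gen{T,d_j}$.

Suppose that a word $w$ occurs in $x_i$ and contains $c_i$. Then $wd_j$ occurs in $W=x_id_j+y_jc_i+\sum z_hh$. Some cyclic permutation of $wd_j$ ends with $c_i$, and by Lemma \ref{le:rot} it occurs in $y_jc_i$. As $y_j$ does not involve $c_i$, the word $w$ contains $c_i$ exactly once. By d) we get $x_i\equiv c_i\cdot p_i\pmod H$ for some $p_i\in U$. Symmetrically, $y_j\equiv d_j\cdot q_j^*\pmod H$ for some $q_j\in U$.

Now a), b) and $\Sigma$ give $[c_i\cdot(p_i-q_j),d_j]\in J$. By Lemma \ref{le:rot} the element $c_i\cdot(p_i-q_j)$ lies in $\gen{T,d_j}$. It is homogeneous of degree one in $c_i$, so it is zero. By d), $p_i=q_j$ for all $i,j$.
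\end{proof}

Put $M=H\oplus c_1\cdot U$, and define $\nu\colon M\to U$ by $\nu(v+c_1\cdot p)=p$ for $v\in H$. By d) this is a well defined surjective homomorphism of right $U$-modules with kernel $H$.

\begin{theorem}\label{th:ass}
The map $\nu$ is an e-interpretation of the ring $U$ in $L$, and the relation
\begin{equation}\label{eq:action}
x\in M\ \wedge\ v\equiv u\cdot\nu(x)\pmod H
\end{equation}
on $(x,u,v)\in L^3$ is Diophantine. The set $M$ and, for each $h\in T$, the relation $\nu(z')=h\nu(z)$ on $M$ are projections of solution sets of homogeneous linear systems. None of these systems depends on $R$ or $X$.
\end{theorem}

\begin{proof}
By Lemma \ref{le:sigma}, $M$ is the projection of $\Sigma$ to the first coordinate. By c) the set $H$ is Diophantine, which takes care of equality and addition. We claim that (\ref{eq:action}) is equivalent to
\begin{equation}\label{eq:action2}
\exists x_2,y_1,y_2\ \Big(\Sigma(x,x_2,y_1,y_2)\wedge\bigwedge_{j=1}^2 [v,d_j]\equiv[u,y_j]\pmod J\Big).
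\end{equation}
Indeed, if $\Sigma(x,x_2,y_1,y_2)$ holds and $p=\nu(x)$, then $[u,y_j]\equiv[u\cdot p,d_j]\pmod J$ by Lemma \ref{le:sigma}, a) and b). So the last two conditions in (\ref{eq:action2}) say that $[v-u\cdot p,d_j]\in J$ for $j=1,2$. By c) this means $v-u\cdot p\in H$.

For $x,y,z\in M$ we have $\nu(z)=\nu(y)\nu(x)$ if and only if $z\equiv y\cdot\nu(x)\pmod H$. Hence multiplication is Diophantine. Finally, $\nu(z')=h\nu(z)$ is the case $(x,u,v)=(z,[c_1,h],z')$ of (\ref{eq:action}). Here $u$ is a constant, so (\ref{eq:action2}) is a homogeneous linear system.
\end{proof}

In what follows we allow variables ranging over $U$ in formulas about $L$. They stand for their representatives in $M$. An element $p\in\Z\gen T$ is represented by $c_1\cdot p\in L_\Z(a,b)$, so it may be used as a constant.

\section{Interpretability of the arithmetic}

In this section and the next one we take $r=2$ and write $t=b_0$, $s=b_1$. Thus $U=R\gen{t,s}$. By e), the kernel of the natural map from $U$ onto the commutative polynomial ring $R[t,s]$ is
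$$K=U(ts-st)+[U,t]+[U,s].$$
In particular, $K$ is Diophantine.

\begin{lemma}\label{le:centU}
If $u$ is one of $t$, $s$, $ts$, then the centralizer of $u$ in $U$ is $R[u]$.
\end{lemma}

\begin{proof}
Let $zu=uz$ and let a word $w$ occur in $z$. Then $wu=uw_1$ for a word $w_1$ occurring in $z$. Iterating, we find words $w_k$ with $wu^k=u^kw_k$. So $wu$ is a prefix of $u^k$ for large $k$. For each of the three words $u$ this forces $w$ to be a power of $u$.
\end{proof}

\begin{theorem}\label{th:N}
If $R$ is connected, then the set $P=\{t^n\mid n\in\N\}\subseteq U$ is Diophantine, and $t^n\mapsto n$ gives an e-interpretation of $\gen{\N,+,\times}$ in $L$. The equations do not depend on $R$ or $X$.
\end{theorem}

\begin{proof}
Let $Q$ be the set of pairs $(f,g)\in U^2$ such that
$$f\in R[t],\quad g\in R[s],\quad f-1\in U(t-1),\quad g-1\in U(s-1),\quad fg\in R[ts]+K.$$
It is Diophantine by Theorem \ref{th:ass} and Lemma \ref{le:centU}, and it contains all the pairs $(t^n,s^n)$. Conversely, let $(f,g)\in Q$, where $f=\sum\alpha_it^i$ and $g=\sum\beta_js^j$. Then $\sum\alpha_i=\sum\beta_j=1$, and $\alpha_i\beta_j=0$ for $i\neq j$. Therefore $\alpha_i=\alpha_i\beta_i=\beta_i$, and the $\alpha_i$ are orthogonal idempotents with sum $1$. Since $R$ is connected, one of them is $1$ and the others are $0$. So $Q=\{(t^n,s^n)\mid n\in\N\}$, and $P$ is its projection.

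Addition corresponds to multiplication in $P$. The substitution $s\mapsto t^i$ shows that
$$k=ij\iff s^j-t^k\in U(s-t^i)+K,$$
and $s^j$ is obtained from $t^j$ by means of $Q$.
\end{proof}

\section{Interpretability of the weak second order logic}

\subsection{Definability of finite sets}

For $f\in U$ put $L_f=L\cdot f+H$. By Theorem \ref{th:ass} the relation $v\in L_f$ between $v$ and $f$ is Diophantine. Put also $\theta(u,v)=\iota_1(\pi_2(u,v))\in F$. The next lemma is the key to the coding. It says that two residues modulo $L_f$ can store any pair of elements of $L$, however large their degrees are.

\begin{lemma}\label{le:residue}
Let $f\in R[t]$ be monic of positive degree. If $[\theta(u,v),d_j]\in L_f$ for $j=1,2$, then $u=v=0$.
\end{lemma}

\begin{proof}
Let $x\in F$ and $d\in\{d_1,d_2\}$ satisfy $[x,d]\in L_f$. We show that $x\in\gen{t,d}$. This suffices, since then $\theta(u,v)\in\gen{t,d_1}\cap\gen{t,d_2}=\gen{b_0}$, and Lemma \ref{le:pair} applies.

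As $a\cdot t=-s\in H$, we have $a\cdot f\in Ra+H$. Since $[x,d]\in F$, it follows that
\begin{equation}\label{eq:res}
xd-dx=y\cdot f+z\quad\text{for some }y\in F,\ z\in H.
\end{equation}
Define the \emph{type} of a word in $Y$ to be the word obtained by deleting all the letters $t$. The words of type $\omega=l_1\cdots l_k$ span a module which we identify with the polynomial ring $R[\tau_0,\ldots,\tau_k]$ by
$$t^{i_0}l_1t^{i_1}\cdots l_kt^{i_k}\longleftrightarrow\tau_0^{i_0}\tau_1^{i_1}\cdots\tau_k^{i_k}.$$
On this module the operator $w\mapsto wt-tw$ is multiplication by $\tau_k-\tau_0$. Write $x_\omega$ for the component of $x$ of type $\omega$.

Suppose that $x\notin\gen{t,d}$. Then $x_\omega\neq0$ for some $\omega$ containing a letter other than $d$. Among these choose $\omega$ with the shortest initial block of letters $d$, and let $k$ be the length of $\omega$. The component of $dx$ of type $\omega d$ is zero. This is clear if $\omega$ does not begin with $d$. If $\omega=d\omega'$, this component is $dx_{\omega'd}$, and $x_{\omega'd}=0$ because $\omega'd$ has a shorter initial block. The element $z$ does not involve $d$. So the components of type $\omega d$ in (\ref{eq:res}) give
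$$x_\omega(\tau_0,\ldots,\tau_k)=f(\tau_{k+1}-\tau_0)\,y_{\omega d}(\tau_0,\ldots,\tau_{k+1}).$$
The first factor on the right is monic of positive degree in $\tau_{k+1}$, while the left side does not involve $\tau_{k+1}$. Hence both sides are zero, a contradiction.
\end{proof}

\begin{lemma}\label{le:comax}
Let $n\geq1$ and $\mu=t\prod_{0\leq i<j<n}(t^j-t^i)$. Then the polynomials $f_i=1+t^i\mu$, $0\leq i<n$, are monic of positive degree and pairwise comaximal in $R[t]$.
\end{lemma}

\begin{proof}
The first claim is clear. For $i<j$ the ideal $(f_i,f_j)$ contains $t^jf_i-t^if_j=t^j-t^i$. So it contains $\mu$, and therefore $1$.
\end{proof}

\begin{theorem}\label{th:fin}
There is a formula $Fin(u,v;\bar y)$ of the ring language without constants with the following property. If $R$ is connected, then the sets
$$\{(u,v)\in L^2\mid L\models Fin(u,v;\bar y)\},$$
where $\bar y$ runs over all tuples in $L$, are exactly the finite subsets of $L^2=L\times L$.
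\end{theorem}

\begin{proof}
We first find such a formula with the constants $a,b$. For $z_1,z_2\in L$ and $f\in U$ consider the following condition on $(u,v)$:
\begin{equation}\label{eq:decode}
z_j-[\theta(u,v),d_j]\in L_f,\qquad j=1,2.
\end{equation}
Let $\bar z=(z_1,z_2,\mu,g)$, where $\mu,g$ range over $U$. Let $\phi(u,v;\bar z;a,b)$ say:
\begin{quote}
$g\in P$, and there is $g'\in P$ with $g\in Utg'$ such that $(u,v)$ is the only pair satisfying (\ref{eq:decode}) for $f=1+g'\mu$.
\end{quote}
This is a first order formula by Theorems \ref{th:ass} and \ref{th:N}. If $g=t^n$, then $g'$ is one of $1,t,\ldots,t^{n-1}$, so $\phi$ defines a set of at most $n$ pairs. For $g=1$ it defines the empty set.

Conversely, let $(u_i,v_i)$, $0\leq i<n$, be given. Take $g=t^n$, and take $\mu$ and $f_i$ from Lemma \ref{le:comax}. By the Chinese remainder theorem there are $q_i\in R[t]$ with $q_i\equiv1\pmod{f_i}$ and $q_i\equiv0\pmod{f_k}$ for $k\neq i$. Put
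$$z_j=\sum_{i<n}[\theta(u_i,v_i),d_j]\cdot q_i,\qquad j=1,2.$$
Then $(u_i,v_i)$ satisfies (\ref{eq:decode}) for $f=f_i$. It is the only such pair, by Lemma \ref{le:residue} and the linearity of $\theta$. So $\phi$ defines exactly the given set.

It remains to remove the constants. We do this as one usually singles out standard models in a definable family of models of arithmetic. For any $a',b'\in L$ let $\mathcal F(a',b')$ be the family of subsets of $L^2$ defined by $\phi(u,v;\bar z;a',b')$ as $\bar z$ runs over $L^4$. Call $(a',b')$ \emph{adequate} if this family contains the empty set and is closed under adding one arbitrary pair to a set. Adequacy is a first order property. The family of an adequate pair contains all finite sets. The pair $(a,b)$ is adequate, and its family contains nothing else. So a subset of $L^2$ is finite if and only if it lies in the family of every adequate pair. Now let $\bar y=(\bar z,a',b')$, and let $Fin(u,v;\bar y)$ say that $\phi(u,v;\bar z;a',b')$ holds and that the set defined by $\phi(\,\cdot\,,\cdot\,;\bar z;a',b')$ lies in the family of every adequate pair.
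\end{proof}

\subsection{Hereditarily finite sets}

For a structure $A$, the superstructure $HF(A)$ consists of the elements of $A$, regarded as atoms, and of all hereditarily finite sets over them. Its language has the membership relation, a predicate for $A$, and the graphs of the operations of $A$. By the \emph{weak second order logic} of $A$ we mean the first order logic of $HF(A)$. As in \cite{KMS}, we call $A$ \emph{rich} if every relation on $A$ definable with parameters in $HF(A)$ is definable with parameters in $A$. We call it \emph{absolutely rich} if the same holds without parameters.

We use the standard fact that the arithmetic, finite sequences, finite terms, and functions given by recursion on these or on membership are 0-definable in $HF(A)$, by formulas independent of $A$ (see \cite{Bar}). In particular, a 0-interpretation of $B$ in $A$ extends, by recursion on membership, to a 0-interpretation of $HF(B)$ in $HF(A)$.

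\begin{theorem}\label{th:HF}
Let $R$ be connected. Then $HF(L)$ is 0-interpretable in $L$ in such a way that the identification of its atoms with the elements of $L$ is 0-definable. Consequently $L$ is absolutely rich, and both $\gen{\N,+,\times}$ and $HF(R)$ are 0-interpretable in $L$. All the formulas are independent of $R$ and $X$.
\end{theorem}

\begin{proof}
By Theorem \ref{th:fin} we may quantify over finite binary relations on $L$ and represent them by tuples. A \emph{code} is a triple $(\Gamma,\Lambda,v)$, where $\Gamma\subseteq L^2$ is a finite directed graph without cycles, $\Lambda\subseteq L^2$ is a finite partial function, and $v\in L$. The set of codes is 0-definable, because $\Gamma$ has a cycle exactly when it has a non-empty subset in which the end of every edge is the origin of some edge. The value of a code is given by the recursion
$$val(\Gamma,\Lambda,v)=\begin{cases}\Lambda(v)&\text{if }v\in dom\,\Lambda,\\ \{val(\Gamma,\Lambda,w)\mid(v,w)\in\Gamma\}&\text{otherwise.}\end{cases}$$
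Every $\xi\in HF(L)$ is a value, since the transitive closure of $\{\xi\}$ is finite and can be injected into the infinite set $L$.

Two codes $(\Gamma,\Lambda,v)$ and $(\Gamma',\Lambda',v')$ have the same value if and only if there is a finite $B\subseteq L^2$ containing $(v,v')$ such that each $(x,x')\in B$ satisfies one of the following:
\begin{itemize}
\item[1)] $\Lambda(x)$ and $\Lambda'(x')$ are defined and equal;
\item[2)] neither is defined, every $\Gamma$-successor of $x$ is $B$-related to a $\Gamma'$-successor of $x'$, and conversely.
\end{itemize}
Sufficiency follows by induction along $\Gamma$. For necessity, let $B$ consist of all pairs of vertices with equal values that are reachable from $v$ and $v'$ respectively. Thus equality of values is 0-definable. So is membership, since the members of a set $val(\Gamma,\Lambda,v)$ are the values at the successors of $v$. Finally, the value is the atom $u$ exactly when $(v,u)\in\Lambda$. This identifies the atoms with $L$ and defines the ring operations on them.

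Translating formulas of $HF(L)$ through this interpretation shows that $L$ is absolutely rich. The arithmetic is 0-definable in $HF(L)$, and $HF(R)$ is 0-interpretable there by Proposition \ref{pr:scalars}.
\end{proof}

\subsection{Definability of bases}

Two structures are \emph{bi-interpretable} if each is interpretable in the other and, in each of them, the resulting isomorphism from its doubly interpreted copy onto itself is definable. Parameters are allowed. Write $L_R(n)$ for $L_R(x_1,\ldots,x_n)$.

\begin{theorem}\label{th:bi}
Let $R$ be connected and $2\leq n<\infty$.
\begin{itemize}
\item[1)] There is a formula $Bas_n$ without parameters, independent of $R$ and $X$, which holds on $\bar e\in L^n$ if and only if $\bar e$ is a free basis of the $R$-algebra $L$.
\item[2)] If $L$ has rank $n$, then $L$ and $HF(R)$ are bi-interpretable. Parameters are needed only for the isomorphism onto $L$, and any free basis serves for it.
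\end{itemize}
\end{theorem}

\begin{proof}
In $HF(R)$ represent an element of $R\gen{x_1,\ldots,x_n}$ by the finite function listing its non-zero coefficients. A \emph{Lie expression} is a finite term built from $x_1,\ldots,x_n$ by sums, brackets and multiplications by elements of $R$. Its value in $R\gen{x_1,\ldots,x_n}$ is defined by recursion, and these values form $L_R(n)$. This is a 0-interpretation of $L_R(n)$ in $HF(R)$, independent of $R$.

For $\bar e\in L^n$ let $ev_{\bar e}\colon L_R(n)\to L$ be the $R$-algebra homomorphism with $x_i\mapsto e_i$. Then $ev_{\bar e}(p)=u$ if and only if some Lie expression has the value $p$ at $\bar x$ and the value $u$ at $\bar e$. The action of $R$ on $L$ is 0-definable by Proposition \ref{pr:scalars}, so this relation between $p,u,\bar e$ is defined in $HF(L)$ by recursion on the expression. By Theorem \ref{th:HF} it is 0-definable in $L$. Let $Bas_n(\bar e)$ say that $ev_{\bar e}$ is bijective. This proves 1).

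For a basis $\bar e$, the map $ev_{\bar e}$ is the required definable isomorphism onto $L$. In the other direction, consider the copy of $L_R(n)$ in $HF(R)$. The action of $R$ on it is 0-definable in $HF(R)$, and hence so is the map sending a scalar quadruple to its scalar. The function $val$ is given by recursion on a finite graph, so it is 0-definable in $HF(R)$ too. One more recursion on membership replaces scalar quadruples by their scalars. This defines the isomorphism from the doubly interpreted copy of $HF(R)$ onto $HF(R)$.
\end{proof}

\section{Results}

The first two theorems hold over every non-zero commutative unital ring, connected or not.

\begin{theorem}\label{th:undec}
There are $p_1,\ldots,p_m\in\Z\gen{a,b}$ such that for every $R\neq0$ and every free Lie $R$-algebra $L$ with basis containing $a,b$ the following hold.
\begin{itemize}
\item[1)] No algorithm decides, given $g\in L_\Z(a,b)$, whether the equation
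$$x_1\cdot p_1+\ldots+x_m\cdot p_m=g$$
has a solution in $L$.
\item[2)] No algorithm decides which sentences $\forall y_1\forall y_2\exists x_1\ldots\exists x_m\,(E=E')$ hold in $L$, where $E,E'$ are ring terms without constants. In particular, $Th(L)$ is undecidable.
\end{itemize}
\end{theorem}

\begin{proof}
By the Novikov--Boone theorem \cite[Ch.~12]{Rot} there is a finitely presented group $G$ with undecidable word problem. Adding the inverses of the generators, we present $G$ as a monoid with $r\geq2$ generators and relations $\rho_1=1,\ldots,\rho_l=1$. Identify the generators with the set $T$ of Section \ref{se:ass}. The quotient of $U$ by the ideal generated by the $\rho_j-1$ is the group algebra $R[G]$. We claim that a word $w$ in $T$ equals $1$ in $G$ if and only if
\begin{equation}\label{eq:wp}
w-1\in\sum_{j=1}^lU(\rho_j-1)+\sum_{h\in T}[U,h].
\end{equation}
If $w=1$ in $G$, this follows from e). For the converse let $tr(p)$ be the coefficient of the identity in the image of $p\in U$ in $R[G]$. Since $tr(pq)=tr(qp)$, the function $tr$ vanishes on the right side of (\ref{eq:wp}). But $tr(w-1)=-1\neq0$ if $w\neq1$ in $G$.

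Consider the following conditions on unknowns $u_j,z_h,z_h'$:
$$u_j,z_h,z_h'\in M,\qquad \nu(z_h')=h\nu(z_h)\qquad(1\leq j\leq l,\ h\in T),$$
$$\sum_{j=1}^lu_j\cdot(\rho_j-1)+\sum_{h\in T}(z_h\cdot h-z_h')=c_1\cdot(w-1).$$
Applying $\nu$ to a solution gives (\ref{eq:wp}). Conversely, applying $p\mapsto c_1\cdot p$ to an expression for $w-1$ as in (\ref{eq:wp}) gives a solution. By Theorem \ref{th:ass} the first line is expressed, with additional unknowns, by a homogeneous linear system independent of $w$, $R$ and $X$. By Corollary \ref{co:single} the whole system is equivalent to one equation
\begin{equation}\label{eq:one}
x_1\cdot p_1+\ldots+x_m\cdot p_m=g_w,\qquad g_w=\pi_k(c_1\cdot(w-1),0,\ldots,0),
\end{equation}
with fixed $k$ and $p_i$. It is solvable in $L$ exactly when $w=1$ in $G$. This proves 1).

Let $\sigma_w$ be the sentence obtained from ``(\ref{eq:one}) has a solution'' by turning $a,b$ into universally quantified variables. If $w\neq1$ in $G$, then $\sigma_w$ fails in $L$ at the pair $(a,b)$. If $w=1$, then (\ref{eq:one}) is solvable in the free Lie ring $L_\Z(a,b)$. Any pair of elements of $L$ is the image of $(a,b)$ under a ring homomorphism from $L_\Z(a,b)$, so $\sigma_w$ holds in $L$. This proves 2).
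\end{proof}

\begin{theorem}
For every $R\neq0$ the theory $Th(L)$ has the independence property.
\end{theorem}

\begin{proof}
By Theorem \ref{th:ass} the relation $g\in Uf$ on $U=R\gen{t,s}$ is definable in $L$. Take $f_0,\ldots,f_{n-1}$ from Lemma \ref{le:comax}, and for $I\subseteq\{0,\ldots,n-1\}$ put $g_I=\prod_{i\in I}f_i$. If $j\in I$, then $g_I\in Uf_j$. If $j\notin I$, then $g_I$ is invertible in the non-zero ring $R[t]/(f_j)$, and the substitution $s\mapsto0$ shows that $g_I\notin Uf_j$. So one formula cuts out all subsets of arbitrarily large finite sets.
\end{proof}

The next theorem shows that connectedness is the exact condition for the results of the previous section. The obstruction is the same one that keeps $\Z\times\Z$ from being bi-interpretable with $\Z$ \cite{AKNS}.

\begin{theorem}\label{th:rich}
For a free Lie algebra $L$ of rank at least two over $R\neq0$ the following are equivalent:
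\begin{itemize}
\item[1)] $R$ is connected;
\item[2)] $L$ is absolutely rich;
\item[3)] $L$ is rich.
\end{itemize}
If the rank is finite, they are also equivalent to:
\begin{itemize}
\item[4)] $L$ is bi-interpretable with $HF(R)$.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorems \ref{th:HF} and \ref{th:bi}, 1) implies 2) and, in finite rank, 4). Every element of $HF(L)$ is definable from finitely many atoms, so 2) implies 3).

Each of 3) and 4) implies that the set $D=\{b_i\mid i\in\N\}$ is definable in $L$ with parameters. Indeed, $u\in D$ if and only if $u$ ends a finite sequence which starts with $b$ and in which every term $v$ but the last is followed by $[v,a]$. This can be said in $HF(L)$, which settles the case of 3). It can also be said in $HF(R)$ about representatives under any interpretation of $L$, and a bi-interpretation carries the definition back to $L$.

Suppose now that $\eta\neq0,1$ is an idempotent of $R$. Then the ring $L$ is the direct product $\eta L\times(1-\eta)L$. By the Feferman--Vaught theorem \cite{FV}, every subset of a product of two structures that is definable with parameters is a finite union of rectangles $D'\times D''$. If a rectangle contained in $D$ contains $b_i$ and $b_j$, then $\eta b_i+(1-\eta)b_j\in D$, which forces $i=j$. Hence the infinite set $D$ is not definable, and both 3) and 4) fail.
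\end{proof}

We can now solve the classification problem, and also describe the finitely generated models of $Th(L)$ in finite rank.

\begin{theorem}\label{th:class}
Let $R$ be connected and $|X|\geq2$.
\begin{itemize}
\item[1)] Let $R'\neq0$ be a commutative unital ring and $|X'|\geq2$. Then $L_R(X)\equiv L_{R'}(X')$ if and only if $HF(R)\equiv HF(R')$ and the sets $X,X'$ are either both infinite or of the same finite size.
\item[2)] Let $2\leq n<\infty$, and let $L'$ be a finitely generated Lie algebra over some commutative unital ring $C$. Then $L'\equiv L_R(n)$ if and only if $L'$ is isomorphic as a ring to $L_{R'}(n)$ for some $R'$ with $HF(R')\equiv HF(R)$.
\end{itemize}
\end{theorem}

\begin{proof}
We start with 1). If the algebras are elementarily equivalent, then $R\equiv R'$ by Proposition \ref{pr:scalars}, so $R'$ is connected. Theorem \ref{th:HF} gives $HF(R)\equiv HF(R')$. All free bases of $L$ have the same size, namely the rank of the free module $L/[L,L]$. So the sentence $\exists\bar e\,Bas_n(\bar e)$ holds exactly in rank $n$, and the condition on $X,X'$ follows.

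Conversely, $L_R(n)$ is 0-interpreted in $HF(R)$ by formulas independent of $R$, and the same construction works for a countably infinite basis. It remains to note that $L_R(X_0)\prec L_R(X)$ for every infinite $X_0\subseteq X$. This follows from the Tarski--Vaught test, because a permutation of $X$ can fix finitely many given elements of $L_R(X_0)$ and move a given element of $L_R(X)$ into $L_R(X_0)$.

In 2), sufficiency follows from 1). Suppose $L'\equiv L=L_R(n)$. The formulas of Proposition \ref{pr:scalars} interpret in $L'$ a ring $R'\equiv R$ over which $L'$ is a Lie algebra. Those of Theorem \ref{th:HF} interpret a structure $\N'\equiv\N$. Choose $\bar e$ in $L'$ satisfying $Bas_n$. Only $0$ commutes with both $e_1$ and $e_2$, since this is true for bases of $L$. Hence for $\gamma\in C$ the tuple $(e_1,e_2,\gamma e_1,\gamma e_2)$ is a scalar quadruple, and $\gamma$ acts on $L'$ as an element of $R'$.

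In $L$, the degree of an element with respect to a basis is definable from that basis by means of $ev$; we put $\deg0=0$. The same formula therefore defines a surjection $\deg\colon L'\to\N'$ with
$$\deg(u+v)\leq\max(\deg u,\deg v),\quad \deg[u,v]\leq\deg u+\deg v,\quad \deg(\alpha u)\leq\deg u$$
for all $\alpha\in R'$. Suppose $\N'$ is non-standard, and choose a non-standard $\kappa$ bounding the degrees of a finite generating set of $L'$ over $C$. Then each element of $L'$ has degree at most $k\kappa$ for some standard $k$. So $\kappa^2$ is not a degree, a contradiction. Thus $\N'=\N$.

For each $k\geq1$ a first order sentence true in $L$ says that, for every basis, each element of degree at most $k$ is a unique linear combination of the Hall commutators of weight at most $k$ in this basis. These sentences hold in $L'$, so the Hall commutators in $\bar e$ form an $R'$-basis of $L'$. Hence $L'\cong L_{R'}(n)$, and 1) finishes the proof.
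\end{proof}

For example, the fields $\overline{\mathbb Q}$ and $\mathbb C$ are elementarily equivalent, but $L_{\overline{\mathbb Q}}(2)$ and $L_{\mathbb C}(2)$ are not, because a sentence of $HF(R)$ expresses that all elements of $R$ are algebraic over $\mathbb Q$.

\begin{cor}
Let $R$ be $\Z$ or a finite field, and $2\leq n<\infty$. Then $L_R(n)$ is bi-interpretable with the ring $\Z$, and a single first order sentence characterizes it up to isomorphism among finitely generated Lie rings.
\end{cor}

\begin{proof}
For these $R$ the usual coding of finite sets by numbers is a bi-interpretation of $HF(R)$ with $\Z$. So the first claim follows from Theorem \ref{th:bi}. The second one follows from Kh\'elif's theorem: a finitely generated structure in a finite language that is bi-interpretable with $\Z$ is the only finitely generated model of some sentence (see \cite[Section 7]{Nies} and \cite[Section 2]{AKNS}).
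\end{proof}

\end{document}
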